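\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{ass}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{Robust Virtual Implementation of Correspondences with Interdependent Values}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the social choice correspondences that can be robustly virtually implemented when values are interdependent and goods are excludable. One finite mechanism can serve all beliefs and all equilibria if and only if, on each finite type space taken separately, the correspondence has an incentive compatible and measurable selection. The interdependence may be arbitrarily strong, and payoff types need not be strategically distinguishable. The characterization of Bergemann and Morris (2009) covers single-valued goals, and imposing its two conditions separately does not give the answer for correspondences. Our mechanism lets each agent disown payoff types gradually, on terms under which she never disowns her true type while the outcome is at stake.
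\end{abstract}

\newpage

\section{Introduction}

The value of a good often depends on what other people know. A bidder for an oil tract cares about her rivals' surveys, and a buyer of a loan portfolio cares about their credit assessments. The designer of such a market rarely knows what the participants believe about one another. Nor does she usually insist on one outcome in each state. She wants the allocation to be nearly efficient, or the deficit to be small, and many outcomes will do. Her goal is a \emph{correspondence}.

The theory of robust implementation is well developed for \emph{functions}. \cite{bm09} show, under a mild economic assumption, that a function can be implemented with probability close to one, for all beliefs and in all equilibria, exactly when it is ex post incentive compatible and robustly measurable. The latter condition says that payoff types which no finite mechanism can reliably tell apart receive the same outcome.

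A small example shows how much the restriction to functions hides. A buyer may receive good $a$ or good $b$. She values $b$ at $4$ and $a$ at $4+\theta_1+\theta_2$. She knows $\theta_1\in\{-2,0,2\}$, while $\theta_2\in\{-1,1\}$ is known to an expert with no stake in the allocation. Under suitable beliefs, types $-2$ and $0$ have the same preferences, and so do types $0$ and $2$. Hence only constant functions are robustly measurable. Yet the goal ``$a$ if $\theta_1=2$, and $b$ if $\theta_1=-2$'' is met by letting the buyer choose.

This paper determines which correspondences are robustly virtually implementable. We consider finite environments with excludable goods, such as auctions, assignment problems and club goods. The designer may use lotteries and arbitrarily small transfers. Theorem~\ref{thm:main} gives two answers.
\begin{itemize}
\item \textbf{Knowing the beliefs does not help.} Suppose that on every finite type space the goal is virtually implemented by some finite mechanism tailored to that type space. Then it is virtually implemented by finite mechanisms that do not depend on the type space.
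\item \textbf{A test in terms of primitives.} Both properties are equivalent to the feasibility of an explicit sequence of finite systems of constraints, which we call the \emph{chain condition}. The systems are linear when the acceptable sets are polytopes.
\end{itemize}

The difficulty comes from payoff types that are indistinguishable under some beliefs and distinguishable under others. The method of \cite{am92a,am92b} first elicits a report through small bets, and then fines the first agent who departs from it. Here the initial report can only be a \emph{set} of payoff types. An agent may have good reason to leave that set for a smaller one, and the designer cannot tell whether the smaller set still contains the truth.

Our \emph{disclaimer mechanism} permits such departures. An agent may disown payoff types at times of her choosing. She is paid for waiting, for letting others go first, and for keeping her set large. She may also place bets that the disowned types would not find profitable. Successive disclaimers are made on ever finer time scales. These payments can be balanced so that there is no earliest time, before the end, at which a rational agent disowns her true type.

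After a review of the literature, Section~\ref{sec:char} states the characterization and proves necessity. Section~\ref{sec:mech} constructs the mechanism. Section~\ref{sec:conc} describes what is left open.

\subsection{Related literature}

\paragraph{Virtual implementation} The notion is due to \cite{mat88} and \cite{as91}. On a fixed type space, \cite{am92b} characterize it for functions by incentive compatibility and measurability. We use their necessity argument, and their device of splitting the outcome into many small rounds. The first stage of our mechanism is a version of the maximally revealing mechanism of \cite{bm09}, and our labels are their inseparable sets, adapted to transfers. \cite{aks13} allow restrictions on first-order beliefs, and \cite{mul16} studies dynamic mechanisms with forward induction. Both papers concern functions.

\paragraph{Robust implementation of correspondences} \cite{bm05} show that a correspondence can have an incentive compatible selection on every type space without having an ex post incentive compatible selection. \cite{yam15b} proves, under private or ``rich'' interdependent values, that implementation in undominated strategies is equivalent to Bayesian implementation with arbitrary type spaces. That result relates solution concepts, whereas our hypothesis lets the mechanism change with the type space. \cite{ks19} study rationalizable implementation of correspondences under complete information. For private values and undominated strategies, see \cite{jac92}, \cite{car14} and \cite{mms24}. We know of no earlier characterization of robust virtual implementation for correspondences with interdependent values.

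\paragraph{Techniques} The inequalities in the chain condition extend the chain dominance property of \cite{yam15a} from types to sets of types. We remove their boundary by averaging over shifts, which is a standard device. A related smoothing step appears in \cite{bd24}. We also use the error bound of \cite{hof52}.

\section{Robust implementation and the chain condition}\label{sec:char}

\subsection{The environment}

There are $n$ agents and a finite set $A$ of outcomes. Agent $i$ has a payoff type in a finite set $\Theta_i$. Let $\Theta=\prod_i\Theta_i$ and $r=\max_i|\Theta_i|$. In state $\theta\in\Theta$, her payoff from a lottery $x\in\Delta(A)$ and a transfer $p_i$ is
\[
u_i(\theta)\cdot x+p_i,\qquad\text{where } u_i(\theta)=(u_i(a,\theta))_{a\in A}.
\]
We normalize payoffs so that $|u_i(a,\theta)|\le 1$, and so that $u_i(a_0,\theta)=0$ for a null outcome $a_0$. The dependence of $u_i$ on $\theta$ is unrestricted.

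\begin{ass}[Excludability]\label{ass:ex}
For each agent $i$ and outcome $a$ there is an outcome $a^i$ such that, in every state, $u_i(a^i,\theta)=u_i(a,\theta)$ and $u_j(a^i,\theta)=0$ for all $j\ne i$.
\end{ass}

In an auction, $a^i$ gives agent $i$ her part of $a$ and gives the others nothing. Bounded payments that matter to the designer can be included in the outcomes.

The goal is a correspondence $G$ that assigns to each state a nonempty, closed and convex set $G(\theta)\subseteq\Delta(A)$. For example, $G(\theta)$ may consist of all lotteries over a list of acceptable outcomes, or of all lotteries that attain a given fraction of the efficient surplus. Distances between lotteries are in total variation.

A \emph{mechanism} consists of finite message sets $M_i$, an outcome function $g:M\to\Delta(A)$, and transfers $p_i:M\to\R$. A \emph{conjecture} of agent $i$ is a distribution on $\Theta_{-i}\times M_{-i}$. The \emph{rationalizable} messages form the largest family of sets $R_i(\theta_i)\subseteq M_i$ with the following property: each $m_i\in R_i(\theta_i)$ is a best reply for $\theta_i$ to a conjecture under which $m_j\in R_j(\theta_j)$ for all $j\neq i$.

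\begin{defi}
$G$ is \emph{robustly virtually implementable} if for every $\varepsilon>0$ there is a mechanism, with all transfers at most $\varepsilon$ in absolute value, such that $g(m)$ is within $\varepsilon$ of $G(\theta)$ for every $\theta$ and every $m\in\prod_iR_i(\theta_i)$.
\end{defi}

A \emph{type space} consists of finite sets $T_i$, where each $\tau_i\in T_i$ has a payoff type $\theta_i(\tau_i)$ and a belief $\mu_i(\cdot\,|\,\tau_i)\in\Delta(T_{-i})$. No common prior is required. We say that $G$ is \emph{virtually implementable on} $T$ if for every $\varepsilon>0$ there is a mechanism, with all transfers at most $\varepsilon$ in absolute value, in which every mixed interim equilibrium yields a lottery within $\varepsilon$ of $G(\theta(\tau))$ at every $\tau\in T$.

A \emph{selection} is a map $f:T\to\Delta(A)$ with $f(\tau)\in G(\theta(\tau))$ for all $\tau$. It is \emph{incentive compatible} if truthful reporting is an interim equilibrium of $f$ without transfers.

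A profile of partitions of the sets $T_i$ is \emph{stable} if, for each $i$ and each product $E$ of cells of the other agents, the quantities
\[
\mu_i(E\,|\,\tau_i)\qquad\text{and}\qquad\sum_{\tau_{-i}\in E}\mu_i(\tau_{-i}\,|\,\tau_i)\,u_i(\theta(\tau))
\]
depend only on the cell of $\tau_i$. Thus types in one cell have the same preferences, as long as the behavior of the others depends only on their cells. A selection is \emph{measurable} with respect to the partitions if it is constant on products of cells.

\subsection{The chain condition}

Let $\Psi_j\subseteq\Theta_j$ be nonempty sets. We identify a profile of sets with its product. Define the polytopes
\[
C_i(\theta_i,\Psi_{-i})=\conv\{u_i(\theta_i,\theta_{-i}):\theta_{-i}\in\Psi_{-i}\},\qquad
C_i(\Psi_i,\Psi_{-i})=\bigcap_{\theta_i\in\Psi_i}C_i(\theta_i,\Psi_{-i}).
\]
The second consists of the expected utility vectors that every type in $\Psi_i$ could have, on learning that $\theta_{-i}\in\Psi_{-i}$. It may be empty.

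Let $\Xi_i^0$ be the family of all nonempty subsets of $\Theta_i$, and let
\[
\Xi_i^{k}=\{\Psi_i\in\Xi_i^0: C_i(\Psi_i,\Psi_{-i})\ne\emptyset\text{ for some }\Psi_{-i}\in\Xi_{-i}^{k-1}\}.
\]
These families decrease in $k$. Fix $K\ge1$ with $\Xi^K=\Xi^{K+1}$, and call the members of $\Xi_i=\Xi_i^K$ \emph{labels}. Every singleton is a label, and so is every nonempty subset of a label.

A \emph{word} of agent $i$ is a finite nonempty sequence $h_i$ of her labels. We write $[h_i]$ for its last label, and $h_i\Phi$ for the word obtained by appending the label $\Phi$.

\begin{defi}
$G$ satisfies the \emph{chain condition} if, for every $L\geq 1$, one can assign a lottery $x(h)$ to each profile $h$ of words of length at most $L$ so that:
\begin{enumerate}[(C1)]
\item $x(h)\in G(\theta)$ for every $\theta\in\prod_i[h_i]$;
\item for every agent $i$, word $h_i$ of length less than $L$, label $\Phi\in\Xi_i$ and profile $h_{-i}$,
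\[
q\cdot x(h_i\Phi,h_{-i})\ge q\cdot x(h_i,h_{-i})\qquad\text{for all }q\in C_i(\Phi,[h_{-i}]).
\]
\end{enumerate}
\end{defi}

Condition (C1) asks for an outcome that is acceptable in every state consistent with the last labels. Condition (C2) says that appending $\Phi$ never hurts an agent whose preferences could be shared by all types in $\Phi$. It suffices to impose (C2) at the vertices of each polytope, so it is a finite list of linear inequalities.

\subsection{The characterization}

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass:ex}, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is robustly virtually implementable.
\item $G$ is virtually implementable on every type space.
\item For every type space and every stable profile of partitions, $G$ has an incentive compatible and measurable selection.
\item $G$ satisfies the chain condition.
\end{enumerate}
\end{thm}

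The implication (iv)$\Rightarrow$(i) occupies Section~\ref{sec:mech}. The other implications do not use Assumption~\ref{ass:ex}.

\begin{proof}[Proof that (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)]
\emph{(i)$\Rightarrow$(ii).} Group the messages used in an equilibrium by the payoff type of the sender. This family has the best reply property, so its messages are rationalizable. The claim follows because $G(\theta)$ is convex.

\emph{(ii)$\Rightarrow$(iii).} Fix $\varepsilon$ and take a mechanism given by (ii). If the strategies of the other agents are constant on cells, then by stability all types in a cell of agent $i$ get the same payoff from each message. The finite game with one player per cell is therefore well defined. A Nash equilibrium of this game is an interim equilibrium that is constant on cells. The induced map $f_\varepsilon:T\to\Delta(A)$ is measurable and within $\varepsilon$ of $G$. Since transfers are at most $\varepsilon$, it violates no incentive constraint by more than $2\varepsilon$. Any limit point of $f_\varepsilon$ as $\varepsilon\to0$ is the required selection.

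\emph{(iii)$\Rightarrow$(iv).} Fix $L$, and consider words of length at most $L$. A \emph{specification} assigns to each word $h_i$ a distribution $\nu(\cdot\,|\,h_i)$ over profiles $h_{-i}$, together with a vector $q(h_i,h_{-i})\in C_i([h_i],[h_{-i}])$ for each $h_{-i}$ in its support. Such a choice is possible for each word, because $\Xi^K=\Xi^{K+1}$.

Given a specification, let the types of agent $i$ be the pairs $(h_i,\theta_i)$ with $\theta_i\in[h_i]$. Type $(h_i,\theta_i)$ has payoff type $\theta_i$ and believes that $h_{-i}$ has distribution $\nu(\cdot\,|\,h_i)$. Conditional on $h_{-i}$, she holds a belief on $[h_{-i}]$ under which the mean of $u_i(\theta_i,\theta_{-i})$ is $q(h_i,h_{-i})$. Such a belief exists by the definition of $C_i$. The partitions of types according to their words are stable. A selection given by (iii) is then a map $x(h)$ that satisfies (C1). Since types with word $h_i\Phi$ do not want to report $h_i$, it also satisfies
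\begin{equation}\label{eq:ic}
\sum_{h_{-i}}\nu(h_{-i}\,|\,h_i\Phi)\;q(h_i\Phi,h_{-i})\cdot\big(x(h_i\Phi,h_{-i})-x(h_i,h_{-i})\big)\ge0 .
\end{equation}

In particular, the compact convex set $X$ of maps satisfying (C1) is nonempty. Write (C2) as a finite list of linear inequalities $\ell(x)\ge0$, and suppose that no $x\in X$ satisfies all of them. By separation, there are weights $\omega_\ell\ge0$ such that $\sum_\ell\omega_\ell\,\ell(x)<0$ for all $x\in X$.

Group the inequalities by the agent and the extended word $h_i\Phi$. In each group of positive total weight, let $\nu(h_{-i}\,|\,h_i\Phi)$ be the share of weight on $h_{-i}$, and let $q(h_i\Phi,h_{-i})$ be the weighted mean of the corresponding vertices. Complete this to a specification in any way. By \eqref{eq:ic}, some $x\in X$ makes the weighted sum in every group nonnegative. This is a contradiction.
\end{proof}

\subsection{Discussions}

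\paragraph{Functions:} Let $G(\theta)=\{f(\theta)\}$. Then (C1) says that $f$ is constant on products of labels, which is robust measurability. For singleton labels, (C2) is ex post incentive compatibility. Conversely, if $f$ has both properties, put $x(h)=f(\theta)$ for any $\theta\in\prod_i[h_i]$. Each inequality in (C2) is then an average of ex post constraints. Theorem~\ref{thm:main} thus reduces to the conditions of \cite{bm09}.

\paragraph{Incentives and measurability interact:} One might expect it to be enough that $G$ has an ex post incentive compatible selection, and that each product of labels has a commonly acceptable outcome. It is not.

Let a buyer value the outcomes $(a,b,a_0)$ at $(3+\theta_1+\theta_2,\,3,\,0)$, up to scale. She knows $\theta_1\in\{-1,1,4\}$, and an indifferent expert knows $\theta_2\in\{-1,1\}$. For the three values of $\theta_1$, the acceptable outcomes are $\{b,a_0\}$, $\{a,a_0\}$ and $\{a\}$. Choosing $b,a,a$ is ex post incentive compatible. The buyer's only label with two elements is $\{-1,1\}$, and $a_0$ is acceptable for both.

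Now let type $-1$ be sure that $\theta_2=1$, let type $1$ be sure that $\theta_2=-1$, and give the two expert types the same belief. Pooling the two expert types, and pooling these two buyer types, is stable. The pooled buyer types must receive $a_0$, so they would claim to be type $4$. Condition (iii) fails.

\section{The disclaimer mechanism}\label{sec:mech}

Throughout this section, $G$ satisfies the chain condition.

\subsection{Words and bets}

For $q\in[-1,1]^A$, let
\[
d_i(q;\theta_i,\Psi_{-i})=\dist\big(q,C_i(\theta_i,\Psi_{-i})\big),
\]
where distances between utility vectors are in the sup norm. This function is convex in $q$ and at most $2$. The distance to the empty set is infinite. Let $\sigma(c)=\max\{c\cdot q':q'\in C_i(\theta_i,\Psi_{-i})\}$, with the dependence on $(i,\theta_i,\Psi_{-i})$ suppressed.

\begin{lem}\label{lem:poly}
There are a constant $H\ge1$ and a finite set $B\subseteq\{c\in\R^A:\|c\|_1\le1\}$, containing $0$, with the following properties. For all $i$, all $\theta_i$, all $\Phi\in\Xi_i^0$, all $\Psi_{-i}\in\Xi^0_{-i}$ and all $q\in[-1,1]^A$,
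\begin{align}
\min\big\{1,\dist(q,C_i(\Phi,\Psi_{-i}))\big\}&\le H\sum_{\theta_i'\in\Phi}d_i(q;\theta_i',\Psi_{-i}),\label{eq:hoff}\\
d_i(q;\theta_i,\Psi_{-i})&=\max_{c\in B}\;\big(c\cdot q-\sigma(c)\big).\label{eq:dual}
\end{align}
\end{lem}

\begin{proof}
See Appendix~\ref{app:poly}.
\end{proof}

We first pass to words of one fixed length. For a word $w_i$ of length $L$, let $w_i\circ\Phi$ be the word obtained by deleting its first label and appending $\Phi$.

\begin{lem}\label{lem:avg}
For every $L$ there is a map $y$ from profiles of words of length $L$ to lotteries such that $y(w)\in G(\theta)$ for all $\theta\in\prod_i[w_i]$, and
\begin{equation}\label{eq:append}
q\cdot\big(y(w_i\circ\Phi,w_{-i})-y(w)\big)\ge-\frac2L-2H\sum_{\theta_i'\in\Phi}d_i(q;\theta_i',[w_{-i}])
\end{equation}
for all $i$, all $\Phi\in\Xi_i$ and all $q\in[-1,1]^A$.
\end{lem}

\begin{proof}
Take $x$ satisfying (C1) and (C2), and let $w_i^{\ell}$ consist of the last $\ell$ labels of $w_i$. Put
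\[
y(w)=L^{-n}\sum_{\ell_1,\dots,\ell_n=1}^L x(w_1^{\ell_1},\dots,w_n^{\ell_n}).
\]
All these suffixes have the same last labels as $w$, so the first claim follows from (C1) and convexity.

Suppose that $q\in C_i(\Phi,[w_{-i}])$, and fix $\ell_{-i}$. For $\ell<L$ we have $(w_i\circ\Phi)^{\ell+1}=w_i^\ell\Phi$. By (C2), these $L-1$ pairs of terms contribute nonnegatively to the left side of \eqref{eq:append}. The difference between the two remaining terms is at least $-2$. The left side is therefore at least $-2/L$.

For general $q$, use the fact that two lotteries differ by at most $2$ in the $\ell_1$ norm. This gives the lower bound $-2/L-2\min\{1,\dist(q,C_i(\Phi,[w_{-i}]))\}$. Now apply \eqref{eq:hoff}.
\end{proof}

A \emph{bet of agent $i$ against $\theta_i'$, given $\Psi_{-i}$}, is a vector $c\in B$. At stake $\alpha$, she pays $\alpha\sigma(c)$, computed from $C_i(\theta_i',\Psi_{-i})$, and the final lottery is shifted by
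\[
\alpha\sum_{a\in A}c_a\,(\mathbf 1_{a^i}-\mathbf 1_{a_0}).
\]
The shift sums to zero and moves each coordinate by at most $\alpha$. By Assumption~\ref{ass:ex}, the bet changes her payoff by $\alpha(c\cdot u_i(\theta)-\sigma(c))$ and changes nobody else's payoff. The bet $c=0$ is called \emph{null}.

Bets will be contingent on a part $Y$ of the others' messages that determines the sets $\Psi_{-i}(Y)$. Fix a true type $\theta_i$ and a conjecture. By \eqref{eq:dual}, the best contingent bet against $\theta_i'$ is worth
\begin{equation}\label{eq:value}
\E\Big[d_i\big(\E[u_i(\theta)\,|\,Y];\,\theta_i',\Psi_{-i}(Y)\big)\Big]
\end{equation}
per unit of stake. For $\theta_i'=\theta_i$, Jensen's inequality shows that \eqref{eq:value} is at most
\begin{equation}\label{eq:self}
2\Pr\big(\theta_{-i}\notin\Psi_{-i}(Y)\big).
\end{equation}
An agent can thus profit from betting against her own type only if she doubts the sets named by the others.

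\subsection{The rules}

Fix $\varepsilon\in(0,1)$, and let
\[
\varphi=\frac1{2rH},\qquad \rho=\frac{\varepsilon}{4nrK|A|}.
\]
For $s=1,\dots,r$ we choose $\beta_s,\delta_s\in(0,1)$ such that $1/\delta_1$ and the ratios $\delta_s/\delta_{s+1}$ are integers. Put
\[
b_s(\kappa)=\beta_s(10H)^{\kappa+1},\qquad
\eta_s=\frac{(2r+3)\delta_s}{\beta_s},\qquad
z_s=2b_s(r)+nr\eta_s+2r\delta_s .
\]
The number $z_s$ can be made arbitrarily small by choosing first $\beta_s$ and then $\delta_s$. Proceeding in the order $s=1,\dots,r$, we can therefore ensure that
\begin{equation}\label{eq:scales}
2\sum_{s=1}^r z_s<\rho\varphi,\qquad\qquad 2\sum_{s'>s}z_{s'}\le\beta_s\delta_s\quad\text{for every }s.
\end{equation}
Finally, choose $L\ge2/\min_s\beta_s$ and take $y$ from Lemma~\ref{lem:avg}.

Divide $[0,1)$ into \emph{rounds} of length $\delta_r$. Time is only an index: all messages are submitted simultaneously. A message of agent $i$ has three parts.

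\begin{enumerate}[(1)]
\item \textbf{Screening.} Let $U_i^0=\Theta_i$. For each $k=1,\dots,K$, she names a set $U_i^k\in\Xi_i^k$. For each $\theta_i'\notin U_i^k$ she pays the fee $\rho\varphi$, and places a bet against $\theta_i'$ at stake $\rho$. This bet is contingent on $U_{-i}^{k-1}$ and is priced given $U_{-i}^{k-1}$.

\item \textbf{Disclaimers.} She chooses a number $S\le r$, together with sets and times
\[
U_i^K=V_0\supsetneq V_1\supsetneq\dots\supsetneq V_S=\emptyset,\qquad 0\le t_1\le\dots\le t_S\le1,
\]
where $t_s$ is a multiple of $\delta_s$. We say that her $s$th \emph{disclaimer} disowns the types in $V_{s-1}\setminus V_s$ at time $t_s$. For it she receives
\begin{equation}\label{eq:pay}
\underbrace{b_s(r)\,t_s}_{\text{waiting}}\;+\;\underbrace{\eta_s\,N_i(t_s)}_{\text{yielding}}\;+\;\underbrace{\delta_s\,b_s(|V_s|)}_{\text{size}},
\end{equation}
where $N_i(t)$ counts the disclaimers of other agents at times strictly before $t$.

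She also bets against each $\theta_i'\in V_{s-1}\setminus V_s$ in each round contained in $[t_s,t_s+\delta_s)$. The stake is the length $\delta_r$ of the round. The bet is contingent on the words $w_{-i}$ that the others submit for that round, and is priced given $[w_{-i}]$.

\item \textbf{Words.} She submits a word of length $L$ for each round. Write $w_i(t)$ for her word in the round containing $t$. The last label $[w_i(t)]$ must contain every type in $V_0$ that she has not disowned at or before time $t$.
\end{enumerate}

The outcome is
\begin{equation}\label{eq:outcome}
g=(1-\varepsilon)\int_0^1y(w(t))\,dt+\varepsilon e+\text{the shifts from all bets},
\end{equation}
where $e$ is the uniform lottery.

The message sets are finite. The $s$th disclaimer, including its bets, contributes at most $z_s$ in absolute value both to the agent's payoff and to her transfer. Her total transfer is thus at most $2rK\rho+\rho\le\varepsilon$ in absolute value. The stakes of all agents sum to at most $n(rK\rho+\rho)\le\varepsilon/|A|$. Hence the last two terms of \eqref{eq:outcome} add up to $\varepsilon$ times a lottery, and $g$ is well defined.

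\subsection{Rationalizable messages}

We first show that every agent starts from a set that contains her type.

\begin{lem}\label{lem:screen}
Every rationalizable message of type $\theta_i$ has $\theta_i\in U_i^k$ for all $k$. In particular, $\theta_i\in V_0$.
\end{lem}

\begin{proof}
We use induction on $k$, for all agents at once. The case $k=0$ is trivial. Take a rationalizable message of $\theta_i$ and a conjecture that supports it. Let $D(\theta_i')$ be the value \eqref{eq:value} for $Y=U_{-i}^{k-1}$. By the induction hypothesis and \eqref{eq:self}, $D(\theta_i)=0$.

With the best bets, naming a set $U$ at level $k$ earns
\[
\rho\sum_{\theta_i'\notin U}\big(D(\theta_i')-\varphi\big).
\]
The set $U^*=\{\theta_i':D(\theta_i')\le\varphi\}$ maximizes this sum term by term. It contains $\theta_i$, and it earns at least $\rho\varphi$ more than any set that omits $\theta_i$.

The set $U^*$ is also available. Indeed, $\sum_{\theta_i'\in U^*}D(\theta_i')\le r\varphi<1/H$. For some realization of $U_{-i}^{k-1}\in\Xi_{-i}^{k-1}$, the right side of \eqref{eq:hoff} with $\Phi=U^*$ is therefore less than $1$. So $C_i(U^*,U_{-i}^{k-1})$ is nonempty, and $U^*\in\Xi_i^k$.

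If $k<K$, switching to $U^*$ has no other effect on her payoff. If $k=K$, she can keep her words and replace her disclaimers by a single one at time $0$, with $V_1=\emptyset$. This costs at most $2\sum_sz_s<\rho\varphi$. In either case, omitting $\theta_i$ is not a best reply.
\end{proof}

The next lemma is the heart of the proof, and we begin with its logic. Consider the earliest disclaimer of a true type. The types that it retains must have preferences close to the agent's own, or she would have disowned them and bet against them. She must also think it unlikely that others are about to make disclaimers, or she would have waited for them. She therefore trusts their labels for a little longer. By Lemma~\ref{lem:avg}, she can then keep her true type for a little longer at almost no cost, and she is paid to do so. This may require an extra disclaimer, but the extra disclaimer is on a finer scale and its cost is negligible.

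\begin{lem}\label{lem:key}
Every rationalizable message of type $\theta_i$ disowns $\theta_i$ at time $1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:screen}, every rationalizable message disowns the true type at some time. Choose an agent $i$, a type $\theta_i$ and a rationalizable message for which this time $t$ is smallest, and suppose that $t<1$. Fix a conjecture that supports the message. Let $s$ be the index with $\theta_i\in V_{s-1}\setminus V_s$, so that $t=t_s$. Drop the subscript from $\beta_s,\delta_s,\eta_s,b_s$, and put
\[
I=[t,t+\delta)\subseteq[0,1),\qquad \kappa=|V_s|\le r-1 .
\]

Let $\pi$ be the probability that some other agent has a disclaimer at a time in $I$. By the choice of $t$, nobody disowns her true type before $t$. Outside this event, therefore, $\theta_{-i}\in[w_{-i}(t')]$ for all $t'\in I$.

Let $D(\theta_i')$ be the average, over the rounds in $I$, of the value \eqref{eq:value} with $Y$ equal to the others' words in that round. The best bets against $\theta_i'$ during $I$ are worth $\delta D(\theta_i')$ in total. By \eqref{eq:self},
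\begin{equation}\label{eq:own}
D(\theta_i)\le2\pi .
\end{equation}

Suppose that she replaces each of her words $w_i$ in $I$ by $w_i\circ\Phi$. Apply \eqref{eq:append} in each round, with $q$ equal to her expected utility vector conditional on the others' words. Since $2/L\le\beta$, the replacement costs her at most
\begin{equation}\label{eq:cost}
\delta\cdot\min\Big\{2,\ \beta+2H\sum_{\theta_i'\in\Phi}D(\theta_i')\Big\}.
\end{equation}
Every nonempty $\Phi\subseteq V_0$ is a label, so it can be used in this way.

The deviations below leave unchanged her screening reports, her first $s-1$ disclaimers and her words outside $I$. Each of them disowns all remaining types by time $t+\delta$, so her words after $I$ remain admissible. By \eqref{eq:scales}, all changes to disclaimers with index above $s$ cost at most $\beta\delta$ in total.

\medskip
\emph{Step 1: the retained types are close.} We claim that
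\begin{equation}\label{eq:close}
\sum_{\theta_i'\in V_s}D(\theta_i')\le2b(\kappa).
\end{equation}
She could replace $V_s$ by the empty set, keep her words and her bets at this disclaimer, and add the best bets against the types in $V_s$. The new bets earn $\delta\sum_{\theta_i'\in V_s}D(\theta_i')$. She loses at most $\delta b(\kappa)$ in the size payment, and at most $\beta\delta\le\delta b(\kappa)$ from later disclaimers. As her message is a best reply, \eqref{eq:close} follows.

\medskip
\emph{Step 2: the others are unlikely to move.} We claim that $\pi\le\beta$. Consider the following deviation, which we call \emph{postponement}. She appends $V_{s-1}$ to her words in $I$. She moves her $s$th disclaimer to time $t+\delta$, with the same set $V_s$ and null bets. If $V_s\ne\emptyset$, she disowns the remaining types in one further disclaimer at that same time.

Postponement raises the waiting payment by $\delta b(r)$ and the expected yielding payment by at least $\eta\pi$. The size payment is unchanged. She loses at most $2\delta$ on words, $2r\delta$ on bets, and $\beta\delta\le\delta$ on later disclaimers. Hence $\eta\pi\le(2r+3)\delta=\eta\beta$, which proves the claim.

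\medskip
\emph{Step 3: keeping the true type is profitable.} Let $\Phi=V_s\cup\{\theta_i\}$. Suppose that she appends $\Phi$ to her words in $I$, gives up her bets against $\theta_i$, and changes her later disclaimers. By \eqref{eq:own}, \eqref{eq:cost} and Steps 1 and 2, the total cost is at most
\begin{align}
\delta\Big(\beta+2H\big(2b(\kappa)+2\beta\big)\Big)+2\beta\delta+\beta\delta
&\le\delta\big(4Hb(\kappa)+8H\beta\big)\notag\\
&<5H\delta\,b(\kappa),\label{eq:total}
\end{align}
where the last inequality uses $b(\kappa)\ge10H\beta$ and $H\geq 1$. There are two cases.

If $\Phi=V_{s-1}$, then $\theta_i$ is the only type disowned by the $s$th disclaimer. Postponement has only the costs counted in \eqref{eq:total}, and it earns at least $\delta b(r)\ge10H\delta\,b(\kappa)$.

If $\Phi\ne V_{s-1}$, she keeps her $s$th disclaimer at time $t$, but replaces $V_s$ by $\Phi$. She keeps her bets against the types in $V_{s-1}\setminus\Phi$. She then disowns all of $\Phi$ in disclaimer $s+1$, at time $t+\delta$. This is admissible: $s+1\le r$ because $V_0\supsetneq\dots\supsetneq V_{s-1}\supsetneq\Phi\ne\emptyset$, and $t+\delta$ is a multiple of $\delta_{s+1}$. The costs are again those in \eqref{eq:total}. The size payment rises by
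\[
\delta\big(b(\kappa+1)-b(\kappa)\big)\ge9H\delta\,b(\kappa).
\]

In both cases she has a strictly better reply, which is a contradiction.
\end{proof}

\begin{proof}[Proof that (iv)$\Rightarrow$(i) in Theorem~\ref{thm:main}]
Take a state $\theta$ and a profile of rationalizable messages. By Lemmas~\ref{lem:screen} and~\ref{lem:key} and rule (3), we have $\theta_i\in[w_i(t)]$ for every $i$ and every $t<1$. By Lemma~\ref{lem:avg} and convexity, the integral in \eqref{eq:outcome} belongs to $G(\theta)$. The outcome is therefore within $\varepsilon$ of $G(\theta)$. All transfers are at most $\varepsilon$ in absolute value.
\end{proof}

\subsection{Discussions}

\paragraph{The role of money:} Transfers are small after every message profile, including those that are not rationalizable. They cannot create incentive compatibility, since the selections in (iii) use no transfers. They serve only to price the bets and to order the disclaimers.

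\paragraph{Externalities:} Excludability ensures that one agent's bets do not affect another agent's choice of message. It can be dropped when screening alone identifies the payoff types.

\begin{prop}\label{prop:ext}
If every label is a singleton, then Theorem~\ref{thm:main} holds without Assumption~\ref{ass:ex}.
\end{prop}

\begin{proof}
See Appendix~\ref{app:ext}.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

With excludable goods, a goal that can be virtually implemented for each specification of beliefs can be virtually implemented without knowing the beliefs. Every failure of robust virtual implementation therefore has a finite witness: one type space and one stable profile of partitions for which no incentive compatible, measurable selection exists. The result has three limits.
\begin{itemize}
\item \emph{Externalities together with indistinguishable types:} We do not know whether the equivalence survives when Assumption~\ref{ass:ex} fails and some labels are not singletons. The chain condition remains necessary. But an honest agent's bet may then reward another agent for using a false label, and the proof of Lemma~\ref{lem:key} breaks down.
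\item \emph{The notion of implementation:} We require all rationalizable outcomes to be nearly acceptable. We do not address exact implementation, or the further requirement that every acceptable outcome be attained.
\item \emph{Size:} The mechanism is finite but very large, and it relies on many rounds of iterated reasoning. It identifies which goals are attainable. Simple mechanisms for particular goals will need further structure.
\end{itemize}

\appendix

\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:poly}}\label{app:poly}

\begin{proof}
There are finitely many choices of $i$, $\theta_i$, $\Phi$ and $\Psi_{-i}$. It suffices to treat each choice separately, and then to take the largest constant and the union of the finite sets.

Consider \eqref{eq:hoff}. If $C_i(\Phi,\Psi_{-i})$ is empty, the sum on the right is continuous and positive on $[-1,1]^A$. It is therefore bounded away from zero, and the claim follows.

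Otherwise we use the theorem of \cite{hof52}. For a consistent finite system of linear inequalities, the distance from any point to the solution set is at most a constant times the largest violation at that point, where the constant depends only on the system. Describe each polytope $C_i(\theta_i',\Psi_{-i})$, for $\theta_i'\in\Phi$, by finitely many inequalities whose normal vectors have $\ell_1$ norm one. The point $q$ violates each such inequality by at most $d_i(q;\theta_i',\Psi_{-i})$. Applying the theorem to the combined system gives \eqref{eq:hoff}.

For \eqref{eq:dual}, write $C=C_i(\theta_i,\Psi_{-i})$. By the minimax theorem,
\[
\dist(q,C)=\min_{q'\in C}\,\max_{\|c\|_1\le1}c\cdot(q-q')=\max_{\|c\|_1\le1}\big(c\cdot q-\sigma(c)\big).
\]
This is the maximum of $c\cdot q-v$ over the polytope $\{(c,v):\|c\|_1\le1,\ \sigma(c)\le v\le1\}$, which does not depend on $q$. Take for $B$ the vectors $c$ that occur at its vertices, together with $0$.
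\end{proof}

\subsection{Proof of Proposition~\ref{prop:ext}}\label{app:ext}

\begin{proof}
Only (iv)$\Rightarrow$(i) needs attention. Define bets with $a$ in place of $a^i$. A bet at stake $\alpha$ has the same value to the bettor as before, and it changes any other agent's payoff by at most $\alpha$.

We make two changes to the mechanism. First, level $k$ of screening uses the stake $\rho_k$ and the fee $\rho_k\varphi$, where $\rho_1=\rho$ and $2nr\rho_{k+1}<\rho_k\varphi$. We replace $\rho$ by $\rho_K$ in \eqref{eq:scales}. Second, all bets attached to disclaimers must be null.

Consider Lemma~\ref{lem:screen}. For $k<K$, changing $U_i^k$ now also affects agent $i$ through the others' bets at level $k+1$. This effect is at most $2nr\rho_{k+1}$, which is less than her gain $\rho_k\varphi$. The case $k=K$ is unchanged. So the lemma still holds.

Consider Lemma~\ref{lem:key}. Since $V_0$ is a singleton, $s=1$ and $V_s=\emptyset$. Thus \eqref{eq:close} is trivial, and only the first case of Step 3 occurs. The only deviation needed is postponement. It uses null bets and leaves all screening bets unchanged, so the same estimates apply. The rest of the proof is unchanged.
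\end{proof}

\end{document}
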